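# Discovering Bands Together with Their Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band discovery asks for a vertex order and $K$ nested bands around the diagonal of the adjacency matrix that maximize the likelihood of a graph. For a given order the best bands can be found exactly, but the order itself has been chosen by heuristics. We give a polynomial-time algorithm that finds both. Under the Poisson model, its negative log-likelihood is within a constant factor of the optimum over all orders and all numbers of bands, and it uses at most $\log\log n+3$ bands. For any prescribed $K$ the factor is $O(\log\log n)$. The same bounds hold for the Bernoulli model once the number of edges is added to the optimum.

These results rest on a partitioning theorem. If a graph can be cut into parts of size $k$, we find parts of size $k^{O(1/\delta)}$ at $2+\delta$ times the cost. If it has a set of volume $k$ and conductance $\phi$, we find a set of volume $k^{O(1/\delta)}$ and conductance $(1+\delta)\phi$. Thus a polynomial slack in size removes both the square root lost by spectral methods and the logarithm lost by linear programming. As a further consequence, minimum logarithmic arrangement has a constant-factor approximation on general graphs.

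## 1 Introduction

Consider a sparse graph on $n$ vertices that consists of groups of $k$ vertices, with a fraction $\phi$ of the edges running between groups. If the vertices are listed group by group, the adjacency matrix shows a thin band, and an average edge can be described with about $\log k+\phi\log n$ bits. In a careless order the band disappears, and an edge takes about $\log n$ bits.

Tatti (2014) turned the search for such structure into an optimization problem: order the vertices and divide the matrix into $K$ bands of decreasing density so that the likelihood is maximized. He solved the problem exactly for a fixed order and obtained the order from the Fiedler vector. He asked for algorithms that find the order and the segmentation simultaneously. A closely related question arises in graph compression, where one wants an order that minimizes the sum of the logarithms of the edge lengths (Chierichetti et al., 2009). For that objective, and for the Poisson likelihood of an unweighted graph, an arbitrary order is within a factor $O(\log n)$ of the optimum.

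In this paper we replace the logarithm by a constant. The example shows the obstacle, which is to find the groups while cutting only an $O(\phi)$ fraction of the edges. Spectral methods guarantee about $\sqrt\phi$, and linear programming guarantees $O(\phi\log k)$. The example also shows where there is room. The group size enters only through its logarithm, so groups of size $k^{10}$ are nearly as good as groups of size $k$.

To use this room we introduce *cascades*. A cascade is a diffusion in which every edge that leads downhill carries as much flow as it is allowed to. It can be computed with minimum cuts, and it assigns to a seed vertex a *basin* of size polynomial in $k$. A single basin need not resemble any group. We will show, however, that the basins of all the vertices of a group together support a cheap fractional partition of that group. A standard labeling algorithm then finds a cheap partition without knowing the groups. We obtain the order by doing this at about $\log\log n$ scales.

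Section 2 states the problems and the results. Section 3 introduces cascades, Section 4 uses them to find small parts, and Section 5 turns the parts into an order. Related work and conclusions are in Sections 6 and 7. The two proofs concerning cascades are in the appendices.

## 2 Preliminaries and Problem Statement

We write $\log$ for the binary logarithm. Graphs are undirected and have $n\ge4$ vertices. Constants hidden in $O(\cdot)$ are absolute.

### 2.1 Discovering bands

Let $G=(V,E)$ be a simple graph with $m\ge1$ edges. Given an order on $V$, the *length* of a pair of distinct vertices is the difference of their positions. A set $H$ of pairs is a *band* if, whenever $uv\in H$, every pair of vertices in the interval from $u$ to $v$ is in $H$.

A *$K$-band model* consists of an order, bands $\emptyset=H_0\subseteq H_1\subseteq\dots\subseteq H_K=\binom V2$, and intensities $1\ge\mu_1\ge\dots\ge\mu_K\ge0$. A pair $p$ in the *segment* $H_j\setminus H_{j-1}$ has intensity $\mu(p)=\mu_j$. The negative log-likelihoods of $G$ under the Poisson and the Bernoulli model are

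$$
\mathrm{cost}=\sum_{e\in E}\ln\frac1{\mu(e)}+\sum_{p}\mu(p),
\qquad
\mathrm{cost}^B=\sum_{e\in E}\ln\frac1{\mu(e)}+\sum_{p\notin E}\ln\frac1{1-\mu(p)} .
$$

**Problem 1 ($K$-band discovery).** Given $G$ and $K$, find a $K$-band model of minimum cost.

We denote the two optima by $\mathrm{opt}_K$ and $\mathrm{opt}^B_K$, and we write $K=\infty$ when the number of bands is unrestricted.

Take an optimal model, drop its empty segments, and merge segments of equal intensity. Each intensity then equals the edge density of its segment, since otherwise a small step towards the density would lower the cost. So this is the problem of Tatti (2014), with at most $K$ segments, and it has an optimal model satisfying

$$
\sum_p\mu(p)=m. \tag{1}
$$

In particular, $m\le\mathrm{opt}_K\le\mathrm{opt}_K^B+m$.

**Theorem 1.** *Given $G$ and $K$, we can find in deterministic polynomial time a $K$-band model whose cost is*

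*(a) $O(\mathrm{opt}_\infty)$, if $K\ge\log\log n+3$;*

*(b) $O(\mathrm{opt}_K+m\log\log n)$, for every $K$.*

*Its Bernoulli cost obeys the same bounds with $\mathrm{opt}^B+m$ in place of $\mathrm{opt}$.*

Since $\mathrm{opt}_K\ge m$, part (b) is an $O(\log\log n)$-approximation.

The term $m$ in the Bernoulli case matters only when $G$ is almost exactly a band. Indeed, the pairs with $\mu(p)\ge1/2$ form a band, and every pair on which this band disagrees with $E$ costs at least $\ln2$. If $\alpha m$ edits are needed to turn $E$ into a band in some order, then $\mathrm{opt}^B_\infty\ge\alpha m\ln2$.

### 2.2 Small parts and logarithmic arrangements

Now let the edges have nonnegative rational weights $c$, with $c(uv)=0$ for non-edges. Let each vertex have an integer size $\mathrm{vol}(u)\ge1$. Functions on vertices are extended to sets by summing. We write $c(A,B)$ for the weight between two disjoint sets, and $\mathrm{cut}(A)=c(A,V\setminus A)$. For a partition $\mathcal P$, we write $\mathrm{cut}(\mathcal P)$ for the weight of the edges between different parts.

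**Theorem 2.** *Let $k\ge1$ and $h\ge3$ be integers. The following can be done deterministically, in time polynomial in $h$ and the input size.*

*(a) If there is a nonempty set $S$ with $\mathrm{vol}(S)\le k$ and $\mathrm{cut}(S)\le\phi\,\mathrm{vol}(S)$, find a nonempty set $T$ with*

$$
\mathrm{vol}(T)\le(2k)^{h+1},\qquad \mathrm{cut}(T)\le\Big(1+\frac8{h-2}\Big)\phi\,\mathrm{vol}(T).
$$

*(b) If there is a partition $\mathcal S$ into parts of size at most $k$, find a partition $\mathcal P$ into parts of size at most $(2k)^{h+1}$ with*

$$
\mathrm{cut}(\mathcal P)\le\Big(2+\frac{16}{h-2}\Big)\mathrm{cut}(\mathcal S).
$$

When sizes are degrees, the ratio in (a) is the conductance.

**Problem 2 (minimum logarithmic arrangement).** Find an order minimizing $\sum_{e}c(e)\,(1+\lfloor\log \mathrm{length}(e)\rfloor)$.

**Theorem 3.** *Problem 2 has a deterministic polynomial-time constant-factor approximation.*

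### 2.3 Two known tools

*Ratio cuts.* For any vertex function $\alpha$, the quantity $\mathrm{cut}(A)+\alpha(A)$ can be minimized with one minimum cut computation, also when some vertices are forced into or out of $A$. Each ratio that we optimize below can be compared with a threshold in this way. Binary search therefore optimizes it exactly in polynomial time (see Gallo et al., 1989).

*Labeling.* Suppose that each vertex has a nonempty list of labels. A *fractional labeling* $g$ gives each vertex $u$ a probability distribution $g(u)$ on its list. Kleinberg and Tardos (2002) give a deterministic polynomial-time algorithm that picks a label from each list so that the label classes form a partition $\mathcal P$ with

$$
\mathrm{cut}(\mathcal P)\le\min_g\sum_{uv\in E}c(uv)\,\|g(u)-g(v)\|_1 . \tag{2}
$$

This is their factor 2 rounding for uniform metric labeling, with a prohibitive assignment cost for labels outside the list.

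## 3 Cascades

Assume that we are given a *supply* $s\colon V\to\mathbb Q_{\ge0}$ and a *leak* $\lambda\colon V\to\mathbb Q_{>0}$. A function $w\colon V\to\mathbb R_{\ge0}$ is a *cascade* if there is a flow $F(u,v)=-F(v,u)$ such that, for all $u$ and $v$,

$$
s(u)=\lambda(u)\,w(u)+\sum_{v}F(u,v), \tag{3}
$$

$$
F(u,v)\le c(uv)\,w(u),\quad\text{with equality if } w(u)>w(v). \tag{4}
$$

One may think of $w(u)$ as a water level. An edge to a lower vertex carries flow in proportion to the upper level, no matter how small the drop is. The *basin* of the cascade is $B=\{u : w(u)>1\}$.

We compute a cascade by peeling off its levels from the top.

> **Algorithm 1.** Set $R\leftarrow V$ and $s'\leftarrow s$. While $R\neq\emptyset$:
>
> 1. Find a nonempty $A\subseteq R$ maximizing $\theta=s'(A)\big/\big(c(A,R\setminus A)+\lambda(A)\big)$.
> 2. Set $w\leftarrow\theta$ on $A$, and remove $A$ from $R$.
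> 3. Add $\theta\,c(A,\{v\})$ to $s'(v)$ for each $v\in R$.

**Proposition 1.** *Algorithm 1 computes a cascade in polynomial time. Moreover,*

*(i) $\lambda(B)\le s(V)$;*

*(ii) $w(u)\ge s(u)/(\mathrm{cut}(\{u\})+\lambda(u))$ for every $u$;*

*(iii) if all the supply is at one vertex $\ell$, then $w(\ell)\ge s(\ell)/(\mathrm{cut}(A)+\lambda(A))$ for every set $A\ni\ell$.*

The proof is in Appendix A.

The following proposition is the core of the paper. Suppose that a family of cascades is, on average, high at every vertex of a set $S$. Then $S$ can be shared out among their basins at a cost comparable to the boundary of $S$ plus the leak. Nothing is assumed about the connectivity inside $S$.

**Proposition 2.** *Let $h\ge3$ be an integer and let $S\subseteq V$. Let $(w_\ell)_{\ell\in L}$ be a finite nonempty family of cascades, with leaks $\lambda_\ell$ and basins $B_\ell$. Assume that*

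$$
\sum_{\ell\in L}w_\ell(u)^{1/h}\ge2|L|\qquad\text{for every }u\in S. \tag{5}
$$

*Then each $u\in S$ has a probability distribution $g(u)$ on $\{\ell\in L: u\in B_\ell\}$ such that*

$$
\sum_{uv\in E,\ u,v\in S}c(uv)\,\|g(u)-g(v)\|_1\le\frac4{h-2}\big(\mathrm{cut}(S)+\Lambda\big),
\quad\text{where }\ \Lambda=\sum_{u\in S}\max_{\ell\in L}\lambda_\ell(u).
$$

The proof is in Appendix B. It weights the labels at $u$ essentially by $w_\ell(u)^{1/h}$. The weights must be normalized at each vertex, because the cascades may favor the vertices near the boundary of $S$. Normalizing creates additional variation along the edges, and the small exponent $1/h$ lets us absorb it.

The distributions $g$ appear only in the analysis. The algorithms need just the basins.

## 4 Discovering Small Parts

### 4.1 Parts of bounded size

*Proof of Theorem 2.* Delete the edges of weight zero. A connected component of size less than $2k$ is a valid answer in (a). In (b) it can be made a part at no cost and removed. So assume that there is no such component.

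For each vertex $\ell$ with $\mathrm{vol}(\ell)\le k$, compute

$$
\beta_\ell=\min\Big\{\frac{\mathrm{cut}(A)}{2k-\mathrm{vol}(A)} : \ell\in A,\ \mathrm{vol}(A)<2k\Big\}>0 .
$$

Let $w_\ell$ be the cascade with leak $\lambda_\ell(u)=\beta_\ell\,\mathrm{vol}(u)$ and with supply $\beta_\ell(2k)^{h+1}$ placed at $\ell$. Proposition 1(i) gives $\mathrm{vol}(B_\ell)\le(2k)^{h+1}$. The set $A$ attaining $\beta_\ell$ satisfies $\mathrm{cut}(A)+\lambda_\ell(A)=2k\beta_\ell$, so Proposition 1(iii) gives $w_\ell(\ell)\ge(2k)^h$.

Let $S$ be any nonempty set with $\mathrm{vol}(S)\le k$, and take $L=S$. Condition (5) holds, since the term $\ell=u$ alone is at least $2k\ge2|S|$. For $\ell\in S$ the choice $A=S$ shows that $\beta_\ell\le\mathrm{cut}(S)/k$, and hence $\Lambda\le\mathrm{cut}(S)$. Proposition 2 now provides distributions with

$$
\sum_{uv\in E,\ u,v\in S}c(uv)\,\|g(u)-g(v)\|_1\le\frac8{h-2}\,\mathrm{cut}(S). \tag{6}
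$$

(a) For $\tau>0$ put $T_{\ell,\tau}=\{u\in S: g_\ell(u)>\tau\}\subseteq B_\ell$. Then

$$
\sum_\ell\int_0^1\mathrm{vol}(T_{\ell,\tau})\,d\tau=\mathrm{vol}(S),
\qquad
\sum_\ell\int_0^1\mathrm{cut}(T_{\ell,\tau})\,d\tau\le\Big(1+\frac8{h-2}\Big)\mathrm{cut}(S).
$$

In the second sum, the edges leaving $S$ contribute $\mathrm{cut}(S)$, and the edges inside $S$ contribute the left side of (6). So some basin has a nonempty subset with the required ratio. We find such a set by minimizing $\mathrm{cut}(T)/\mathrm{vol}(T)$ inside each basin.

(b) Give $u$ the list $\{\ell : u\in B_\ell\}$ and run the labeling algorithm. Each class lies in a basin, so it has the required size. Applying (6) to every $S\in\mathcal S$ gives a fractional labeling of the whole graph. In (2), the edges between parts contribute at most $2\,\mathrm{cut}(\mathcal S)$. Since $\sum_S\mathrm{cut}(S)=2\,\mathrm{cut}(\mathcal S)$, the other edges contribute at most $\frac{16}{h-2}\mathrm{cut}(\mathcal S)$. ∎

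### 4.2 Parts of bounded size relative to the degrees

The likelihood depends on the density of a band rather than on its width. We therefore need a version of Theorem 2(b) in which size is measured against degree.

Let $G$ be simple and unweighted. Call a partition *$\rho$-compact* if $|P|\le\rho\deg(u)$ for every part $P$ with at least two vertices and every $u\in P$. In such a partition at most $\frac12\sum_u\rho\deg(u)=\rho m$ pairs share a part. Let $\kappa(\rho)$ be the smallest cut of a $\rho$-compact partition.

**Proposition 3.** *For an integer $\rho\ge2$, we can find in polynomial time a $\rho^{20}$-compact partition that cuts at most $6\kappa(\rho)+16m/\rho$ edges.*

*Proof.* For each vertex $\ell$ of degree $d\ge1$, compute the cascade with leak $d/\rho^3$ at every vertex and supply $32\rho^{10}d$ at each neighbor of $\ell$. By Proposition 1(i), $|B_\ell|\le32\rho^{13}\deg(\ell)$.

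The list of $u$ consists of one private label and of every $\ell$ with $u\in B_\ell$ and $\deg(\ell)\le\rho^2\deg(u)$. Run the labeling algorithm. A class that contains $u$ and is not a singleton has at most $32\rho^{15}\deg(u)\le\rho^{20}\deg(u)$ vertices. It remains to exhibit a cheap fractional labeling.

Start from an optimal $\rho$-compact partition. As long as some vertex $u$ in a non-singleton part has fewer than $\deg(u)/\rho$ neighbors in that part, make $u$ a singleton. The resulting partition $\mathcal S$ is $\rho$-compact, and $\mathrm{cut}(\mathcal S)\le\kappa(\rho)+2m/\rho$. Give the singletons their private labels.

Let $S$ be any other part. For $u\in S$ we have $|S|/\rho\le\deg(u)\le\rho|S|$. Hence the degrees in $S$ differ by a factor of at most $\rho^2$, and $u$ has at least $|S|/\rho^2$ neighbors $\ell\in S$. For each of these, Proposition 1(ii) gives

$$
w_\ell(u)\ge\frac{32\rho^{10}\deg(\ell)}{2\rho^2\deg(\ell)}=(2\rho^2)^4 .
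$$

So (5) holds with $L=S$ and $h=4$. Moreover, $\Lambda\le\sum_{u\in S}\deg(u)/\rho$.

Apply Proposition 2 to each such part. By (2), the algorithm cuts at most

$$
2\,\mathrm{cut}(\mathcal S)+2\big(2\,\mathrm{cut}(\mathcal S)+2m/\rho\big)\le6\kappa(\rho)+16m/\rho
$$

edges. ∎

## 5 Discovering Order

### 5.1 From bands to partitions

Let $\mathrm{out}(\rho)$ be the smallest number of edges left outside a band with at most $\rho m$ pairs, over all orders. A band may have varying thickness and no visible blocks. Our next lemma shows that it can still be cut into compact parts.

**Lemma 1.** *For an integer $\rho\ge2$, we have $\kappa(\rho^4)\le\mathrm{out}(\rho)+4m/\rho$.*

*Proof.* Let $H$ be a band attaining $\mathrm{out}(\rho)$. Choose $N$ with $2^N\ge\rho n$, and shift all positions by one uniformly random integer in $[0,2^N)$. Consider the dyadic intervals $[a2^j,(a+1)2^j)$ with $j\le N$. Call such an interval *full* if it contains a pair of $H$ of length at least $2^j/\rho$. The maximal full intervals are disjoint. Make their vertex sets parts, and make all other vertices singletons.

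For an edge in $H$ of length $x$, choose $j$ with $\rho x/2<2^j\le\rho x$. With probability at least $1-x/2^j\ge1-2/\rho$, both ends lie in one dyadic interval of length $2^j$, which is then full. So some shift cuts at most $\mathrm{out}(\rho)+2m/\rho$ edges. Fix such a shift.

A part $P$ coming from a full interval contains a pair of $H$ of length $x\ge|P|/\rho$. Since $H$ is a band, $P$ contains at least $x^2/2\ge|P|^2/(2\rho^2)$ pairs of $H$. Summing over these parts gives $\sum_P|P|^2\le2\rho^3m$.

Finally, make a singleton of each $u\in P$ with $\deg(u)<|P|/\rho^4$. This cuts at most $\sum_P|P|^2/\rho^4\le2m/\rho$ further edges, and the result is $\rho^4$-compact. ∎

### 5.2 From partitions to bands

Put $\rho_i=2^{2^i}$, and let $t\ge0$ be the smallest integer with $\rho_tm\ge\binom n2$. Then $2^t\le4\log n$.

For $i<t$, let $\mathcal P_i$ be the partition of Proposition 3 with parameter $\rho_i^4$. Let $\mathcal P_t=\{V\}$. For every $i\le t$, at most $\rho_i^{80}m$ pairs share a part of $\mathcal P_i$. By Lemma 1,

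$$
\mathrm{cut}(\mathcal P_i)\le6\,\mathrm{out}(\rho_i)+26m/\rho_i . \tag{7}
$$

Each set $I\subseteq\{0,\dots,t\}$ containing $t$ defines an $|I|$-band model $M_I$ as follows. Number the parts of each partition. Sort the vertices lexicographically by their parts in $\mathcal P_i$, $i\in I$, with the largest $i$ most significant. For $i\in I$, let $U_i$ be the set of pairs that share a part of $\mathcal P_j$ for every $j\in I$ with $j\ge i$.

Each $U_i$ consists of all pairs within some disjoint intervals of the order, so it is a band. These bands grow with $i$, and $U_t=\binom V2$. A pair receives intensity $\rho_i^{-81}$ for the smallest $i\in I$ such that $U_i$ contains it.

> **Algorithm 2.** Compute $\mathcal P_0,\dots,\mathcal P_t$. Among the sets $I\ni t$ with $|I|\le K$, return the model $M_I$ of the smallest Poisson cost.

There are at most $2^t\le4\log n$ candidates, so the running time is polynomial. For $i\in I\setminus\{t\}$, write $i^+$ for the next element of $I$.

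**Lemma 2.** *The cost of $M_I$ is*

$$
O\Big(m\,2^{\min I}+\sum_{i\in I\setminus\{t\}}2^{i^+}\big(\mathrm{out}(\rho_i)+m/\rho_i\big)\Big).
$$

*Proof.* The intensities of all pairs sum to at most $\sum_i\rho_i^{80}m\,\rho_i^{-81}\le m$. An edge of intensity $\rho_i^{-81}$ contributes a further $81\cdot2^i\ln2$. At most $m$ edges lie in the first band. An edge in $U_{i^+}\setminus U_i$ is cut by $\mathcal P_i$, so (7) bounds the number of these edges. ∎

*Proof of Theorem 1.* Fix an optimal model satisfying (1), with intensities $\mu$. It has any number of bands in (a), and at most $K$ bands in (b). The pairs with $\mu(p)\ge1/\rho$ form a band, which by (1) has at most $\rho m$ pairs. Therefore

$$
\mathrm{out}(\rho)\le\big|\{e\in E : 1/\mu(e)>\rho\}\big| . \tag{8}
$$

(a) Take $I=\{0,\dots,t\}$, which has at most $\log\log n+3$ elements. By (8),

$$
\sum_i2^{i+1}\mathrm{out}(\rho_i)
\le\sum_{e\in E}\ \sum_{i:\,2^i<\log(1/\mu(e))}2^{i+1}
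\le4\sum_{e\in E}\log\frac1{\mu(e)} .
$$

The series $\sum_i2^{i+1}/\rho_i$ converges. So Lemma 2 bounds the cost by $O\big(m+\sum_e\ln(1/\mu(e))\big)=O(\mathrm{opt}_\infty)$.

(b) Define the *rank* $r(p)$ of a pair as the smallest $i\le t$ with $\rho_i\ge\max\{1/\mu(p),\log n\}$, or as $t$ if there is no such $i$. Let $I$ be the set of ranks that occur, so that $|I|\le K$. By (1), some pair has $\mu(p)\le m/\binom n2$. Its rank is $t$, so $t\in I$.

Every $i\in I\setminus\{t\}$ has $\rho_i\ge\log n$. The numbers $\rho_i$ at least double, and $2^{i^+}\le4\log n$. So the terms $2^{i^+}m/\rho_i$ in Lemma 2 sum to at most $8m$.

An edge $e$ counted in (8) for $\rho=\rho_i$, where $i\in I\setminus\{t\}$, has $r(e)\ge i^+$. Every edge has $r(e)\ge\min I$. So the remaining terms in Lemma 2 sum to at most $3\sum_e2^{r(e)}$. By the definition of the rank,

$$
2^{r(e)}\le2\log\frac1{\mu(e)}+2\log\log n ,
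$$

which gives the bound $O(\mathrm{opt}_K+m\log\log n)$.

Finally, all intensities of $M_I$ are at most $1/2$, and $\ln\frac1{1-\mu}\le2\mu$ in this range. So the Bernoulli cost of the output is at most twice its Poisson cost. Together with $\mathrm{opt}_K\le\mathrm{opt}_K^B+m$, this proves the last claim. ∎

### 5.3 Logarithmic arrangement

*Proof of Theorem 3.* Now let $t$ be the smallest integer with $\rho_t\ge n$. For $i<t$, obtain $\mathcal P_i$ from Theorem 2(b) with unit sizes, $k=\rho_i$ and $h=4$. Let $\mathcal P_t=\{V\}$. The parts of $\mathcal P_i$ have at most $(2\rho_i)^5\le\rho_i^{10}$ vertices. Sort the vertices lexicographically as in Section 5.2, using all the partitions.

Let $x(e)$ be the length of $e$ in an optimal order. Cutting that order into blocks of $\rho_i$ vertices, with a random offset, separates the ends of $e$ with probability at most $\min\{1,x(e)/\rho_i\}$. Hence

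$$
\mathrm{cut}(\mathcal P_i)\le10\sum_ec(e)\min\{1,x(e)/\rho_i\}.
$$

In our order, an edge that no partition cuts has length at most $\rho_0^{10}$. If $i$ is the largest index for which $\mathcal P_i$ cuts an edge, then the edge has length at most $\rho_{i+1}^{10}$. So our order costs

$$
O\Big(\sum_ec(e)\Big(1+\sum_i2^i\min\{1,x(e)/\rho_i\}\Big)\Big).
$$

In the inner sum, the terms with $\rho_i\le x(e)^2$ add up to at most $4\log x(e)$. The other terms add up to at most $\sum_i2^i/\sqrt{\rho_i}=O(1)$. ∎

## 6 Related Work

Band discovery is due to Tatti (2014), whose exact algorithm for a fixed order can be run on our order to improve the bands. The problem is related to nestedness (Mannila and Terzi, 2007) and is a form of seriation. Chepoi and Seston (2011) give a factor 16 approximation for seriation in the maximum norm. Ghandehari and Janssen (2019) study $\ell_1$ approximation of a matrix whose order is given. We know of no earlier algorithm that chooses the order with a nontrivial guarantee on the likelihood.

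Chierichetti et al. (2009) introduced logarithmic arrangements for compressing social networks. Mestre and Pupyrev (2022) give an $O(\log\mathrm{tw})$-approximation for graphs of treewidth $\mathrm{tw}$. To our knowledge, Theorem 3 is the first constant factor for general graphs.

For cutting a graph into parts of size $k$, Lee (2019) gives an $O(\log k)$-approximation. Gupta et al. (2019) reach a factor close to 2 in time exponential in $k$, and they also use a reduction to uniform metric labeling. For finding one small set of low expansion, Bansal et al. (2014) obtain the factor $O(\sqrt{\log n\log(n/k)})$. Anand et al. (2024) obtain a factor logarithmic in the number of cut edges. These algorithms respect the size bound exactly or nearly so, whereas we trade a polynomial slack for a constant factor in polynomial time.

The closest results with a polynomial slack use random walks. Following Arora et al. (2010), Oveis Gharan and Trevisan (2012) and Kwok and Lau (2012) find a set of volume $O(k^{1+\delta})$ and conductance $O(\sqrt{\phi/\delta})$. Theorem 2(a) has a larger exponent but no square root. It says nothing about sets of linear size, so it does not conflict with the small-set expansion hypothesis of Raghavendra and Steurer (2010).

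Cascades draw on several earlier ideas. Equation (3) is the balance equation of personalized PageRank (Andersen et al., 2006), with a different rule for the flow. Nonlinear diffusions have been used for local clustering by Wang et al. (2017) and Fountoulakis et al. (2020). Rule (4) is modeled on the weak inverse mean curvature flow of Huisken and Ilmanen (2001), with $-\ln w$ as the arrival time. Dividing a test function by a positive solution, as we do in Appendix B, is the classical way to prove Hardy inequalities. Algorithm 1 resembles the peeling of borders by Tatti (2014), and the search inside a basin in Theorem 2(a) is the cut improvement of Lang and Rao (2004).

## 7 Conclusion

We showed that the order and the bands of a graph can be found together with an approximation guarantee on the likelihood. The main step was to show that a polynomial slack in size is enough for partitioning within a constant factor. The same step gives a constant-factor approximation for minimum logarithmic arrangement.

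The results have limits. For a small prescribed $K$, our factor is $O(\log\log n)$ rather than a constant. For the Bernoulli model, the additive term $m$ dominates when the graph is almost exactly a band. Theorem 1 covers only unweighted graphs. Its constants are large, and we have not evaluated the algorithms experimentally.

We also leave open whether the size in Theorem 2(a) can be lowered to $k^{1+\delta}$ while keeping a factor that depends only on $\delta$.

## A Proof of Proposition 1

Consider one round of Algorithm 1. Let $R$ and $s'$ be as at its start, and write $b(X)=c(X,R\setminus X)+\lambda(X)$. The chosen set $A$ satisfies $s'(A)=\theta b(A)$, and every $X\subseteq R$ satisfies $s'(X)\le\theta b(X)$.

*The levels do not increase.* Suppose that the next round chooses $A'$, with level $\theta'$ and denominator $b'$. Then

$$
s'(A')+\theta c(A,A')=\theta'b',
\qquad
b(A\cup A')=b(A)-c(A,A')+b' .
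$$

Hence $s'(A\cup A')=\theta\,b(A\cup A')+(\theta'-\theta)b'$. Since $b'>0$, we get $\theta'\le\theta$.

*The flow.* For $u\in A$ and $v\in R\setminus A$, set $F(u,v)=\theta c(uv)$ and $F(v,u)=-\theta c(uv)$. This satisfies (4), because $w(v)\le\theta$. With this choice, $s'(u)$ is the supply of $u$ plus its inflow from earlier rounds. The excess left at $u\in A$ is

$$
r(u)=s'(u)-\theta\lambda(u)-\theta\,c(\{u\},R\setminus A).
$$

We have $r(A)=0$, and for $X\subseteq A$,

$$
r(X)=s'(X)-\theta b(X)+\theta\,c(X,A\setminus X)\le\theta\,c(X,A\setminus X).
$$

By the max-flow min-cut theorem, there is a flow inside $A$ with capacities $\theta c$ and net outflow $r(u)$ at each $u$. Let $F$ be this flow on the edges inside $A$. Then (3) holds on $A$, and (4) holds on these edges.

*Running time.* There are at most $n$ rounds, and each solves one ratio cut problem. Multiplying $c$, $s$ and $\lambda$ by a common factor does not change $w$, so we may assume that they are integers. By induction, the level in round $j$ becomes an integer when multiplied by the denominators $b(A)$ of the first $j$ rounds. Each of these is at most $c(E)+\lambda(V)$, and each level is at most $s(V)$. So all numbers have polynomial length.

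*The three bounds.* Summing (3) over all vertices gives $\sum_u\lambda(u)w(u)=s(V)$, which implies (i). Substituting (4) into (3) gives (ii). For (iii), we may assume that $s(\ell)>0$. The set chosen in the first round then contains $\ell$, and its ratio is at least that of any other set containing $\ell$. ∎

## B Proof of Proposition 2

Let $s_\ell$ and $F_\ell$ be the supply and the flow of $w_\ell$. For $u\in S$ define

$$
a_\ell(u)=\max\{w_\ell(u),1\}^{1/h},
\qquad
Z(u)=\sum_{\ell\in L}a_\ell(u).
$$

For an edge $uv$ inside $S$, let

$$
D(uv)=\frac{\|a(u)-a(v)\|_1}{\max\{Z(u),Z(v)\}} .
$$

The main work is in the following lemma.

**Lemma 3.** $\displaystyle (h-2)\sum_{uv\in E,\ u,v\in S}c(uv)\,D(uv)\le\mathrm{cut}(S)+\Lambda.$

*Proof.* Put $\psi_\ell(u)=a_\ell(u)^{1-h}/Z(u)$. Since $w_\ell(u)\le a_\ell(u)^h$,

$$
\sum_\ell w_\ell(u)\,\psi_\ell(u)\le\sum_\ell\frac{a_\ell(u)}{Z(u)}=1 . \tag{9}
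$$

Multiply (3) for $w_\ell$ by $\psi_\ell(u)$, and sum over $\ell\in L$ and $u\in S$. The supply terms are nonnegative. By (9), the leak terms add up to at most $\Lambda$. By (4) and (9), the edges leaving $S$ contribute at most $\mathrm{cut}(S)$. Thus

$$
0\le\Lambda+\mathrm{cut}(S)+\sum_{uv\in E,\ u,v\in S}\ \sum_\ell F_\ell(u,v)\big(\psi_\ell(u)-\psi_\ell(v)\big). \tag{10}
$$

Fix an edge $uv$ inside $S$ with $c(uv)>0$. Edges of weight zero carry no flow. Name the ends so that $Z(u)\ge Z(v)$, and write

$$
x_\ell=a_\ell(u),\quad y_\ell=a_\ell(v),\quad X=Z(u),\quad Y=Z(v),\quad \Delta=\frac1Y-\frac1X\ge0 .
$$

Let $q_\ell=F_\ell(u,v)(\psi_\ell(u)-\psi_\ell(v))/c(uv)$. We claim that

$$
q_\ell\le y_\ell\Delta-(h-1)\frac{|x_\ell-y_\ell|}{X}. \tag{11}
$$

We use Bernoulli's inequality in the form $y(x/y)^h\ge x+(h-1)(x-y)$, valid for $x\ge y>0$.

*Case $x_\ell>y_\ell$.* Then $w_\ell(u)=x_\ell^h>w_\ell(v)$, and (4) gives $F_\ell(u,v)=c(uv)\,x_\ell^h$. Hence

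$$
q_\ell=\frac{x_\ell}X-\frac{y_\ell}Y\Big(\frac{x_\ell}{y_\ell}\Big)^h
\le-x_\ell\Delta-(h-1)\frac{x_\ell-y_\ell}Y .
$$

This implies (11), as $\Delta\ge0$ and $Y\le X$.

*Case $x_\ell<y_\ell$.* Now $F_\ell(u,v)=-c(uv)\,y_\ell^h$. Hence

$$
q_\ell=\frac{y_\ell}Y-\frac{x_\ell}X\Big(\frac{y_\ell}{x_\ell}\Big)^h
\le y_\ell\Delta-(h-1)\frac{y_\ell-x_\ell}X .
$$

*Case $x_\ell=y_\ell$.* Applying (4) in both directions gives $|F_\ell(u,v)|\le c(uv)\,y_\ell^h$. Also $|\psi_\ell(u)-\psi_\ell(v)|=y_\ell^{1-h}\Delta$. Hence $q_\ell\le y_\ell\Delta$.

This proves (11). Now sum (11) over $\ell$. The first terms add up to

$$
Y\Delta=\frac{X-Y}{X}\le\frac{\|x-y\|_1}{X}=D(uv),
$$

and the second terms add up to $-(h-1)D(uv)$. So $\sum_\ell q_\ell\le-(h-2)D(uv)$. Substituting this into (10) proves the lemma. ∎

*Proof of Proposition 2.* By (5) we have $Z(u)\ge2|L|$, so $Z(u)-|L|\ge Z(u)/2$. Define

$$
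g_\ell(u)=\frac{a_\ell(u)-1}{Z(u)-|L|}.
$$

This is a probability distribution on $L$, and $g_\ell(u)>0$ only if $u\in B_\ell$.

Any two nonzero vectors with $\|x\|_1\ge\|y\|_1$ satisfy

$$
\Big\|\frac x{\|x\|_1}-\frac y{\|y\|_1}\Big\|_1
\le\frac{\|x-y\|_1+\|x\|_1-\|y\|_1}{\|x\|_1}
\le\frac{2\|x-y\|_1}{\|x\|_1}.
$$

Applying this to the vectors $(a_\ell(u)-1)_\ell$ and $(a_\ell(v)-1)_\ell$ gives $\|g(u)-g(v)\|_1\le4D(uv)$. The proposition now follows from Lemma 3. ∎
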